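\documentclass[paper=a4,fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large A counting proof of the pointwise and sup-norm bounds\\
for shape-regular local regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bettinger, Portier and Saumard showed that averaging over shape-regular cells
from a VC class estimates a Lipschitz regression function at the optimal
sup-norm rate, however the cells depend on the data. Their proof relies on
Vapnik's relative deviation inequality to bound from below the number of
observations in each cell.

We give a short proof that needs no such lower bound. It is a single union
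bound, whose terms are summed by an identity between binomial coefficients.
Sauer's lemma is the only result borrowed from VC theory. The argument also
establishes the underlying error bound with its announced constant, which the
original proof does not reach.
\end{abstract}

\section{Introduction}

Given $n$ independent copies of a pair $(X,Y)\in\mathbb R^d\times\mathbb R$, a
local regression estimator approximates $g(x)=\mathbb E[Y|X=x]$ by the mean
response in a cell $\mathcal V(x)$ around $x$. Histograms, nearest neighbors and
regression trees are of this form. For Lipschitz $g$, the benchmark in sup-norm
is the minimax rate $(\log(n)/n)^{1/(d+2)}$ \cite{Sto82}. The analysis is
delicate when the cells are chosen from the data, as in CART \cite{BFOS84},
because the averaged responses are then dependent. Consistency in this situation
is studied in \cite{Nob96}.

The main theorem of Bettinger, Portier and Saumard \cite[Theorem 12]{BPS25b},
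first stated in \cite{BPS25a}, gives a general sufficient condition for the
minimax rate. The cells must belong to a fixed VC class, have the right volume,
and be \emph{shape-regular}, that is, have a diameter of the order of the $d$-th
root of their volume. The framework is developed further in \cite{BPS26}. The
proof in \cite{BPS25b} uses two uniform inequalities. The first bounds the mean
noise in a cell in terms of the number of observations it contains, by a union
bound conditional on the covariates. The second compares this number with its
expectation. It is the relative deviation inequality of \cite{AST93}, which is
quoted there and carries most of the difficulty.

The classical proof of the latter inequality introduces a second sample of size
$n$, bounds from below the probability that a binomial variable exceeds its mean
\cite{GM14}, exchanges the two samples by random signs, and applies Hoeffding's
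inequality to a self-normalized sum. The recent elementary proof of Portier
\cite{Por26} replaces the binomial estimate by a convexity lemma. It keeps the
second sample and the random signs, and needs a separate argument for sets
containing no observation.

In this note, we remove the second inequality altogether. We take the
conditional union bound directly at the level required by the theorem, which is
set by the true mass of the cell. A cell with unusually few observations then
contributes a large term. Rather than excluding such cells, we bound the expected
sum of all the terms. After adding $k$ sample points, with $k$ of logarithmic
order, this comes down to the identity
\begin{equation}\label{eq:binom}
\binom ns\prod_{j=1}^k\frac{n+j}{s+j}=\binom{n+k}{s+k}.
\end{equation}
No random signs and no deviation inequality for the cell counts are involved, and
empty cells are covered by the same computation. We recover
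\cite[Theorem 12]{BPS25b} under its original assumptions, together with the
explicit bound \cite[Theorem 6]{BPS25b} behind it. The lower bound and the
applications in that paper are separate results, which we do not revisit.

Several ingredients come from earlier work. The conditional union bound, the
treatment of the bias and the final balance between volume and diameter are those
of \cite{BPS25b}; see \cite{BDFM19} for a related bound normalized by empirical
counts. Enlarging the sample and using exchangeability goes back to \cite{VC71},
and enlargements of size other than $n$ appear in \cite{Cat04,LLM21}. Computing
moments by adding or removing sample points is familiar in geometric sampling
\cite{CS89,GW01} and in scenario optimization \cite{CG08}. In \cite{RZ26}, as
here, the $k$-th power of a mass is read as the probability that $k$ new points
fall in the set, but a VC bound is taken as an input. Our contribution is the
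weighted count in Lemma~\ref{lem:count}, which we have not seen elsewhere, and its
use to handle the noise and the covariates in one step.

Section~\ref{s:back} fixes the notation. Section~\ref{s:var} states the bound on
the variance term, and Section~\ref{s:shape} the resulting error bounds. The
proofs follow, and the counting lemma closes the paper.

\section{Mathematical background}\label{s:back}

\subsection{Regression set-up}

Let $P^X$ be the law of $X$, which takes its values in $S_X\subset\mathbb R^d$,
and let $\varepsilon=Y-g(X)$. We keep the assumptions of \cite{BPS25b} and their
labels.
\begin{itemize}
\item[(D)] The pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ are independent copies of
$(X,Y)$.
\item[(E)] For some $\sigma>0$ and all $t\in\mathbb R$, we have
$\mathbb E[e^{t\varepsilon}|X]\le e^{t^2\sigma^2/2}$.
\item[(L)] For all $x,y\in S_X$, we have $|g(x)-g(y)|\le L\|x-y\|_2$.
\end{itemize}
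The exponent in (E) is misprinted in \cite{BPS25b}; the form above is the one used
in its proofs and stated in \cite{BPS26}. We write $\varepsilon_i=Y_i-g(X_i)$ and
$P_n^X(A)=n^{-1}\sum_{i=1}^n\mathbf 1_A(X_i)$. For a set $V\subset S_X$, we denote
by $\lambda(V)$ its Lebesgue measure, by $\diam(V)$ its Euclidean diameter, and by
$L(V)\le L$ the Lipschitz constant of $g$ on $V$.

\subsection{Traces and local regression maps}

Let $\mathcal A$ be a deterministic class of Borel sets. The \emph{trace} of
$A\in\mathcal A$ on points $x_1,\dots,x_N$ is the set of indices
$\{i\le N:x_i\in A\}$. The shattering coefficient $\mathbb S_{\mathcal A}(N)$ is
the largest possible number of distinct traces on $N$ points, and the VC dimension
is the largest $v$ with $\mathbb S_{\mathcal A}(v)=2^v$. Sauer's lemma
\cite{Sau72} states that a class of dimension $v$ satisfies, for every $N\ge1$,
\begin{equation}\label{eq:sauer}
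\mathbb S_{\mathcal A}(N)\le\sum_{i=0}^v\binom Ni\le(N+1)^v .
\end{equation}

\begin{definition}
A local map assigns to each $x\in S_X$ a Borel set $\mathcal V(x)\subset S_X$
containing $x$. It is VC with dimension $v$ if all its values lie in a
deterministic class $\mathcal A$ of VC dimension $v$. Its estimator is, with
$0/0=0$,
\[
\hat g_{\mathcal V}(x)=
\frac{\sum_{i=1}^nY_i\mathbf 1_{\mathcal V(x)}(X_i)}
     {\sum_{i=1}^n\mathbf 1_{\mathcal V(x)}(X_i)} .
\]
\end{definition}

The map may depend on the whole sample and on additional randomness. Conditions on
its cells are understood to hold almost surely, simultaneously for all $x$. As in
\cite{BPS25b}, measurability is taken for granted. All we need is that ``$T$ is a
trace on $X_1,\dots,X_N$'' be an event, for the completed product measure, for
each set of indices $T$. This is automatic for countable classes and for
Borel-parametrized classes such as balls or hyper-rectangles.

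\section{A deviation bound for the variance term}\label{s:var}

The variance term of $\hat g_{\mathcal V}(x)$ is the mean of the $\varepsilon_i$
over the cell. We control it through the larger of the observed and expected
numbers of points,
\[
m(A)=n\max\big(P_n^X(A),P^X(A)\big).
\]

\begin{theorem}\label{th:var}
Let $n,k\ge1$ be integers and $M>0$. Under (D) and (E), outside an event of
probability at most
\begin{equation}\label{eq:prob}
2\big(\mathbb S_{\mathcal A}(n)+\mathbb S_{\mathcal A}(n+k)\big)
\exp\Big(-k+\frac{k(k+1)}{2M}\Big),
\end{equation}
every $A\in\mathcal A$ with $m(A)\ge M$ satisfies
\begin{equation}\label{eq:var}
\Big|\sum_{i=1}^n\varepsilon_i\mathbf 1_A(X_i)\Big|
<nP_n^X(A)\sqrt{\frac{2\sigma^2k}{m(A)}} .
\end{equation}
\end{theorem}

Since \eqref{eq:var} is strict, it forces each of these sets to contain an
observation. Thus the $\epsilon$-net property of the sample \cite{HW87} is part of
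the conclusion and does not have to be proved beforehand.

\section{Shape regularity}\label{s:shape}

\subsection{An error bound under minimal mass}

The minimal mass assumption of \cite{BPS25b} links the probability of a cell to
its volume.
\begin{itemize}
\item[(X)] There is a function $\ell:S_X\to(0,\infty)$ such that
$P^X(\mathcal V(x))\ge\ell(x)\lambda(\mathcal V(x))$ for all $x\in S_X$.
\end{itemize}
Following the same paper, a VC local map with dimension $v\ge1$ is
\emph{$(\delta,n)$-large} if
\[
m(\mathcal V(x))\ge8\log\big(4(2n+1)^v/\delta\big)\qquad\text{for all }x\in S_X .
\]
From now on, we set $\Lambda=\log\big((n+1)^v/\delta\big)$.

\begin{theorem}[{\cite[Theorem 6]{BPS25b}}]\label{th:error}
Let $n\ge1$ and $0<\delta<1/3$. Assume (D), (E), (L) and (X), and let $\mathcal V$
be VC with dimension $v$ and $(\delta,n)$-large. With probability at least
$1-3\delta$, for all $x\in S_X$,
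\[
|\hat g_{\mathcal V}(x)-g(x)|\le
\sqrt{\frac{3\sigma^2\Lambda}{n\ell(x)\lambda(\mathcal V(x))}}
+L(\mathcal V(x))\diam(\mathcal V(x)).
\]
\end{theorem}

The constant $3$ deserves a comment. In \cite{BPS25b}, it comes from the claim
that $P_n^X\ge\frac23P^X$ on all cells with probability $1-\delta$, whose
derivation uses the incorrect inequality $1-1/\sqrt2\ge2/3$. Once corrected, that
argument gives $4+2\sqrt2$ in place of $3$, which does not affect the rate. The
claim itself fails in general. Take $X$ uniform on $[0,1]$, the two halves of the
interval as cells, and $\delta=4(2n+1)e^{-n/16}$. This map is $(\delta,n)$-large
with $v=1$. By Stirling's formula, the first cell holds fewer than $n/3$ points
with probability $e^{-(\kappa+o(1))n}$, where $\kappa=\frac53\log2-\log3<1/16$,
and this is much larger than $\delta$ for large $n$. Treating the noise and the
covariates together is what allows us to keep the constant $3$.

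\subsection{Rates for shape-regular local maps}

\begin{definition}
A local map is $\gamma$-shape-regular ($\gamma$-SR) if
$\diam(\mathcal V(x))^d\le\gamma\lambda(\mathcal V(x))$ for all $x\in S_X$.
\end{definition}

We can now state the main theorem. The constants hidden in the symbols $\asymp$
and $\lesssim$ of \cite{BPS25b} are written out as $a_-$, $a_+$ and $a$.

\begin{theorem}[{\cite[Theorem 12]{BPS25b}}]\label{th:main}
In the setting of Theorem~\ref{th:error}, let $r_n=(\Lambda/n)^{1/(d+2)}$. Suppose
that $\mathcal V$ is $\gamma$-SR and that, for some constants $0<a_-\le1\le a_+$,
\[
a_-r_n^d\le\lambda(\mathcal V(x))\le a_+r_n^d\qquad\text{for all }x\in S_X .
\]
Put $a=\max(a_-^{-1/2},a_+)$. With probability at least $1-3\delta$, for all
$x\in S_X$,
\[
|\hat g_{\mathcal V}(x)-g(x)|\le
a\Big(\sqrt{3\sigma^2/\ell(x)}+L(\mathcal V(x))\gamma^{1/d}\Big)r_n .
\]
If moreover $\ell\ge b>0$ on $S_X$, then on the same event
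\[
\sup_{x\in S_X}|\hat g_{\mathcal V}(x)-g(x)|\le
a\Big(\sqrt{3\sigma^2/b}+L\gamma^{1/d}\Big)r_n .
\]
\end{theorem}

\section*{Mathematical proofs}

Let $X_{n+1},\dots,X_{n+k}$ be further independent copies of $X$, independent of
the sample. Denote by $\mathcal T_N$ the family of traces of $\mathcal A$ on
$X_1,\dots,X_N$, and write $X_{1:n}=(X_1,\dots,X_n)$. For
$U\subset\{1,\dots,n\}$, define $p_U\ge0$ by
\[
p_U^k=\mathbb P\big(U\cup\{n+1,\dots,n+k\}\in\mathcal T_{n+k}\,\big|\,X_{1:n}\big),
\]
the probability being computed by integrating over the $k$ new points. Finally,
set
\[
w_U=\prod_{j=1}^k\frac{np_U}{|U|+j}.
\]

\subsection*{Proof of Theorem \ref{th:var}}

Let $A\in\mathcal A$ have trace $U$ on the sample. If the $k$ new points all fall
in $A$, its trace becomes $U\cup\{n+1,\dots,n+k\}$. Hence $P^X(A)\le p_U$, and so
\[
m(A)\le m_U:=\max(|U|,np_U).
\]
Call $U\in\mathcal T_n$ \emph{bad} if $m_U\ge M$ and
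$|\sum_{i\in U}\varepsilon_i|\ge|U|\sqrt{2\sigma^2k/m_U}$. A set $A$ with
$m(A)\ge M$ that violates \eqref{eq:var} has a bad trace. It is therefore enough
to bound the probability that some trace is bad.

Condition on $X_{1:n}$, which fixes $\mathcal T_n$ and all the $m_U$. The
$\varepsilon_i$ remain independent, so Markov's inequality and (E) with
$t=\pm r/\sigma^2$ give, for any $r>0$,
\[
\mathbb P\Big(\Big|\sum_{i\in U}\varepsilon_i\Big|\ge|U|r\,\Big|\,X_{1:n}\Big)
\le2e^{-|U|r^2/(2\sigma^2)} .
\]
This also holds for $U=\emptyset$. A trace with $m_U\ge M$ is thus bad with
conditional probability at most $2e^{-k|U|/m_U}$. Multiplying the inequalities
$e^{1-y}\le1/y$ at $y=(|U|+j)/m_U$, for $j=1,\dots,k$, we get
\[
\exp\Big(k-\frac{k|U|}{m_U}-\frac{k(k+1)}{2m_U}\Big)
\le\prod_{j=1}^k\frac{m_U}{|U|+j}\le1+w_U ,
\]
since the product is at most $1$ if $m_U=|U|$, and equals $w_U$ otherwise. The
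union bound now reads
\[
\mathbb P(\text{some trace is bad}\,|\,X_{1:n})
\le2\exp\Big(-k+\frac{k(k+1)}{2M}\Big)\sum_{U\in\mathcal T_n}(1+w_U).
\]
By Lemma~\ref{lem:count} below, the last sum has expectation at most
$\mathbb S_{\mathcal A}(n)+\mathbb S_{\mathcal A}(n+k)$. \qed

\subsection*{Proof of Theorem \ref{th:error}}

Apply Theorem~\ref{th:var} with $k=\lfloor3\Lambda/2\rfloor$ and $M=8\Lambda$.
Every cell has $m(\mathcal V(x))\ge M$ by largeness. Outside the exceptional
event, every cell therefore contains an observation, and
$\hat g_{\mathcal V}(x)-g(x)$ is the mean of $\varepsilon_i+(g(X_i)-g(x))$ over
the $X_i\in\mathcal V(x)$. Since $x\in\mathcal V(x)$, inequality \eqref{eq:var}
yields
\[
|\hat g_{\mathcal V}(x)-g(x)|\le
\sqrt{\frac{3\sigma^2\Lambda}{m(\mathcal V(x))}}
+L(\mathcal V(x))\diam(\mathcal V(x)),
\]
and $m(\mathcal V(x))\ge n\ell(x)\lambda(\mathcal V(x))$ by (X).

We now check that \eqref{eq:prob} is at most $3\delta$. As $m\le n$, largeness
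implies $k\le n$ and $n\ge8\log(24n+12)$. The latter gives first
$n\ge8\log36>28$, then $n\ge8\log684>52$, so that $\Lambda>\log159>5$. Hence
$(k+1)/(2M)\le3/32+1/80<1/9$, and
\[
k-\frac{k(k+1)}{2M}\ge\frac89\Big(\frac{3\Lambda}2-1\Big)
=\Lambda+\frac{3\Lambda-8}9\ge\Lambda+\log2 .
\]
By \eqref{eq:sauer} and $2^i\le2\,i!$, we have
$\mathbb S_{\mathcal A}(n)\le(n+1)^v$ and
$\mathbb S_{\mathcal A}(n+k)\le\sum_{i=0}^v(2n)^i/i!\le2(n+1)^v$. So
\eqref{eq:prob} is at most $3(n+1)^ve^{-\Lambda}=3\delta$. \qed

\subsection*{Proof of Theorem \ref{th:main}}

Since $\Lambda/n=r_n^{d+2}$, the volume condition and shape regularity give
\[
\sqrt{\frac{\Lambda}{n\lambda(\mathcal V(x))}}\le a_-^{-1/2}r_n\le ar_n,
\qquad
\diam(\mathcal V(x))\le(\gamma a_+)^{1/d}r_n\le a\gamma^{1/d}r_n .
\]
Inserting these in Theorem~\ref{th:error} proves the first bound. The second
follows from $\ell(x)\ge b$ and $L(\mathcal V(x))\le L$. \qed

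\section{An auxiliary counting lemma}

\begin{lemma}\label{lem:count}
For all integers $n,k\ge1$, we have
$\sum_{U\subset\{1,\dots,n\}}\mathbb E[w_U]\le\mathbb S_{\mathcal A}(n+k)$.
\end{lemma}

\begin{proof}
The points $X_1,\dots,X_{n+k}$ are exchangeable, so
$\mathbb P(T\in\mathcal T_{n+k})$ depends only on the size of the index set $T$.
Call it $\pi_{|T|}$. Then $\mathbb E[p_U^k]=\pi_{|U|+k}$, and \eqref{eq:binom}
gives
\[
\sum_U\mathbb E[w_U]
=\sum_{s=0}^n\pi_{s+k}\binom ns\prod_{j=1}^k\frac n{s+j}
\le\sum_{s=0}^n\pi_{s+k}\binom{n+k}{s+k}
\le\mathbb E|\mathcal T_{n+k}|\le\mathbb S_{\mathcal A}(n+k).\qedhere
\]
\end{proof}

\end{document}
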